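\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\mat}[4]{\left(\begin{array}{cc}#1&#2\\#3&#4\end{array}\right)}
\newtheorem{result}{Result}

\begin{document}

\title[Optimal arrival-time distributions in detector models]%
{Optimal arrival-time distributions in quantum mechanical detector
models for moving particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the spin-boson detector model of Hegerfeldt, Neumann and Schulman one
has to compromise between missing a particle and registering it late. We
determine the best compromise at high efficiency. If the particle is
missed with probability at most $\eps$, every absorbing detector has a
delay of at least the order $(\hbar/E)\ln(1/\eps)$, and arbitrarily thin
spin detectors reach this order on any energy band. Allowing for internal
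levels, we find the exact constant and the entire limiting form of the
earliest possible arrival-time distribution, for every incoming wave
packet. Such detectors can also produce Kijowski's distribution, without
normalization or deconvolution, up to a constant time shift whose
asymptotically least value is calculated.
\end{abstract}

\section{Introduction}

A time-of-flight measurement should register nearly every particle, and it
should do so promptly. For fast particles these demands hardly interfere.
For slow atoms of energy $E$ the time $\hbar/E$ need not be negligible, and
a detector which responds on this time scale can reflect the atom instead
of registering it.

Allcock \cite{allcock} exhibited the conflict with an imaginary step
potential $-\rmi V_0$. A weak step reflects a fraction
$\eps\approx(V_0/4E)^2$ of the particles and absorbs the others after a time
$\hbar/2V_0\approx\hbar/(8E\sqrt{\eps})$. Aharonov et al.\ \cite{aopru} argued
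from clock models for a general limitation of order $\hbar/E$. Kijowski's
axiomatic distribution \cite{kijowski}, on the other hand, involves neither
loss nor delay. It has been recovered from the fluorescence model
\cite{dambo} by operator normalization, in a limit dominated by reflection
\cite{hsm}, and recently by normalizing a boundary current
\cite{marchewka}.

A microscopic basis for absorbing potentials was given by Halliwell
\cite{halliwell} and, for an array of metastable spins coupled to bosons,
by Hegerfeldt, Neumann and Schulman \cite{hns}. The latter authors derived
the arrival-time distribution of their model in the continuum limit. They
also showed that the back-reaction on the particle survives in one
particular limit, that of many weakly coupled spins. This leaves open what
can be achieved by an arbitrary arrangement of spins.

Much is known about reflection alone. It can be made small by shaping the
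potential, even within a short interval \cite{mbm,pms,review}. The
absorbing boundary condition \cite{werner,tumulka} is a limit of thin
complex potentials \cite{tumulka2,kaimal}. Frolov \cite{frolov} has derived
it from a clock model with instantaneous registration. Since it is
reflectionless at only one momentum, he suggests that more singular
potentials might combine the same precision with greater absorption. The
general uncertainty relations of Kiukas et al.\ \cite{kiukas} bound the
spread and the mean of an absorption time in terms of the energy spread,
and these bounds remain finite as the efficiency tends to one. We know of
no earlier bound on the delay that high efficiency forces on an arbitrary
detector.

In this paper we find such a bound and show that it is attained. Let the
detector begin at $x=0$, let $S$ be the set of wave numbers present in the
packet, and put
\begin{equation}\label{c}
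c(k)=\frac{\hbar}{4\pi E}\int_S\frac{k\,\rmd q}{(k+q)^2},
\qquad E=\frac{\hbar^2k^2}{2m}.
\end{equation}
It turns out that, as the permitted miss probability $\eps$ goes to zero,
the earliest possible detection time is distributed like
$c(k)\ln(1/\eps)$, with $k$ drawn from the momentum distribution of the
packet. The lower bound holds for every arrangement of spins, for the
fluorescence model, and for all their multi-level generalizations. The spin
model attains the logarithmic order, and internal levels give the exact
constant.

Several tools come from network theory. Our sum rule is related to those of
Fano and Rozanov \cite{fano,rozanov}, see also \cite{blg}, which limit
matching or absorption for a given load or thickness. Here no such
parameter enters. We also use the minimum-delay property of outer functions
\cite{robinson} and a synthesis of Darlington's type \cite{darlington}.

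The paper is arranged as follows. Section \ref{model} describes the
detectors and their arrival-time distributions. In Section \ref{direct} a
spin detector with logarithmic delay is constructed, and in Section
\ref{bound} the general lower bound is derived. Section \ref{optimal}
treats optimal detectors and their relation to Kijowski's distribution.
Section \ref{discussion} discusses consequences and limitations. Two
constructions of potentials are carried out in the appendices.

\section{The detector model}\label{model}

\subsection{The conditional Hamiltonian}

We work in one dimension and put $\hbar=2m=1$, so that $E=k^2$. If
spontaneous spin flips are neglected, the result of \cite{hns} is that the
undetected particle evolves with
\begin{equation}\label{H}
H=-\frac{\rmd^2}{\rmd x^2}+V(x),
\end{equation}
where $V=\frac12\sum_j(\delta_j-\rmi A_j)\chi_j(x)^2$. Here $\chi_j$, $A_j$ and
$\delta_j$ are the sensitivity function, the decay rate and the line shift of
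the $j^{\rm th}$ spin. For the bath used as an example in \cite{hns},
\[
A_j=2\pi|G_j|^2y_j,\qquad
\frac{\delta_j}{A_j}=\frac1\pi\left(\ln\frac{y_j}{1-y_j}-\frac1{y_j}\right),
\]
where $G_j$ is the coupling strength and $y_j\in(0,1)$ is the ratio of the
resonance frequency to the maximal boson frequency. The ratio
$\delta_j/A_j$ takes all real values. Hence every potential consisting of
finitely many steps in $x\ge0$, each with negative imaginary part, occurs
in the model. We call it a \emph{spin detector}.

More generally, let there be internal levels $e_0,\dots,e_N$, with the
particle incident in $e_0$. By an \emph{absorbing detector} we mean
(\ref{H}) with a bounded measurable matrix potential $V=U-\rmi W$ such that
\begin{equation}\label{class}
U=U^\dagger,\qquad W\ge0,\qquad U(x)e_0=W(x)e_0=0\quad\mbox{for }x<0 .
\end{equation}
Spin detectors have $N=0$ and the fluorescence model has $N=1$. The number
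of levels, the strength of $V$ and its extension to the right are
arbitrary. The density for a detection at time $t$ is
$w_1(t)=2\|W^{1/2}\Psi_t\|^2$, where $\Psi_t$ is the conditional state.

\subsection{Stationary states}

Let $k$ lie in the open first quadrant, so that $\im E>0$ and $(H-E)^{-1}$
exists. Functions of $k$ will also be regarded as functions of $E$. Choose
a smooth $\zeta$ with $\zeta=1$ for $x\le-2$ and $\zeta=0$ for $x\ge-1$, and put
\[
\Phi_k=\zeta\rme^{\rmi kx}e_0+(H-E)^{-1}j_k,\qquad
j_k=(\zeta''+2\rmi k\zeta')\rme^{\rmi kx}e_0 .
\]
This solves the stationary equation. For $x<0$ its $e_0$ component is
$\phi=\rme^{\rmi kx}+R(k)\rme^{-\rmi kx}$. The reflection amplitude $R$ and the
$L^2$-valued \emph{detection amplitude}
\begin{equation}
a(k)=k^{-1/2}W^{1/2}\Phi_k
\end{equation}
are analytic. We disregard detectors with $a\equiv0$, which detect nothing.

Multiply the stationary equation by $\Phi_k^\dagger$ and integrate, over $x>0$
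for the component $e_0$ and over all $x$ for the others. Since $\im E>0$,
the imaginary part gives
$\im(\overline{\phi}\phi')(0)\ge\|W^{1/2}\Phi_k\|^2$. With $\alpha=\arg k$ this reads
\begin{equation}\label{passive}
\|a\|^2\le(1-|R|^2)\cos\alpha+2\sin\alpha\;\im R .
\end{equation}
In particular $|R-\rmi\tan\alpha|\le1/\cos\alpha$, and therefore
\begin{equation}\label{apriori}
|R|\le2/\cos\alpha,\qquad \im R\ge-1,\qquad \|a\|^2\le3+2\,\im R .
\end{equation}

Thus $R+\rmi$ has non-negative imaginary part, and $\|a\|^2$ has a harmonic
majorant which is smaller than 9 at $E=\rmi$. Standard Hardy space theory
\cite{garnett,rr} then gives the following. Both $R$ and $a$ have finite
non-tangential boundary values almost everywhere, and
$a(E+\rmi\eta)\to a(E)$ locally in $L^2$ as $\eta\to0$. One has
\begin{equation}\label{H2}
\int_{-\infty}^\infty\frac{\|a(E)\|^2}{1+E^2}\,\rmd E\le9\pi .
\end{equation}
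Finally, $\ln\|a\|$ is integrable with the same weight, and in the upper
half-plane it is at most the Poisson integral of its boundary values.

On the two boundary rays (\ref{passive}) becomes
\begin{equation}\label{boundary}
\fl
\|a\|^2\le1-|R|^2\quad(k>0),\qquad\quad
\|a\|^2\le2\,\im R\quad(k=\rmi\kappa,\ \kappa>0).
\end{equation}

\subsection{Detection of a wave packet}\label{packet}

Let $\Psi_t$ approach, as $t\to-\infty$, a free packet $\psi_te_0$ with normalized
momentum amplitude $\tpsi\in L^2(0,\infty)$. Put $f(E)=\tpsi(k)/\sqrt{2k}$ for
$E>0$ and $f=0$ for $E<0$. For scalar or vector valued $F$ write
\[
\Pi[F](t)=\frac1{2\pi}\left\|\int\rmd E\,F(E)\rme^{-\rmi Et}\right\|^2 .
\]
Kijowski's distribution at $x=0$ is $\Pi_{\rm K}=\Pi[f]$. By Plancherel's
theorem,
\begin{equation}\label{L1}
\int\rmd t\,\bigl|\Pi[F_1]-\Pi[F_2]\bigr|\le
\|F_1-F_2\|_2\,(\|F_1\|_2+\|F_2\|_2).
\end{equation}

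If $\tpsi$ is smooth with compact support in $(0,\infty)$, Duhamel's formula
gives
\[
\Psi_t=\zeta\psi_te_0+\rmi\int_0^\infty\rmd t'\,\rme^{-\rmi Ht'}
(\zeta''\psi_{t-t'}+2\zeta'\psi'_{t-t'})e_0 ,
\]
and the integral converges absolutely. A factor $\rme^{-\eta t'}$ turns it into
a superposition of the vectors $(H-k'^2)^{-1}j_k$, with $k'^2=E+\rmi\eta$. Since
$j_k$ is supported where $e_0$ moves freely, the free Green function gives
\[
W^{1/2}(H-k'^2)^{-1}j_k=
\left(\frac{\rmi}{2k'}\int\rmd x\,\rme^{-\rmi k'x}e_0^\dagger j_k\right)W^{1/2}\Phi_{k'} .
\]
The bracket tends to 1 as $\eta\to0$, uniformly on the support of $\tpsi$.
Hence
\begin{equation}\label{w}
w_1=\Pi[af].
\end{equation}
Since $\int w_1\le\|\tpsi\|^2$, this extends by continuity to all packets. We
write $P_1(t)=\int_{-\infty}^tw_1$. The probability of missing the particle is
\begin{equation}\label{miss}
1-P_1(\infty)=1-\|af\|_2^2\ge\int_0^\infty\rmd k\,|R|^2|\tpsi|^2 .
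\end{equation}
Throughout, $\eps$ is an upper bound for this probability, and
$L=\ln(1/\eps)$.

We shall need a precise form of the rule that a phase $\theta(E)$ delays a
packet by $\theta'(E)$. Let $s$ be real, let $I\subset(0,\infty)$ be open, and let
$\theta_L$ be real functions which are smooth on $I$. Suppose that on each
compact subset of $I$, for some $\delta,C>0$ and all large $L$,
\begin{equation}\label{hyp}
\theta_L'-sL\ge\delta L,\qquad|\theta_L''|\le C(\theta_L'-sL).
\end{equation}
If $f$ is smooth with compact support in $I$, one integration by parts
bounds $|\int\rmd E\,f\rme^{\rmi(\theta_L-Et)}|$ by a constant times
$(\delta L+sL-t)^{-1}$ for $t\le sL$. The integral of the square over these $t$
is $O(1/L)$. For general $f$ we approximate its restriction to $I$ by such
functions and obtain
\begin{equation}\label{phase}
\limsup_{L\to\infty}\int_{-\infty}^{sL}\rmd t\,\Pi[\rme^{\rmi\theta_L}f]
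\le\int_{E\notin I}\rmd E\,|f|^2 .
\end{equation}
If (\ref{hyp}) holds with $sL-\theta_L'$ in place of $\theta_L'-sL$, the same
argument gives (\ref{phase}) for the integral over $t\ge sL$.

\section{A direct construction in the spin model}\label{direct}

\subsection{Choice of the amplitudes}

Fix a band $[E_1,E_2]=[k_1^2,k_2^2]$ with $0<k_1<k_2$, and put
\[
E_0=k_0^2=\frac{E_1+E_2}2,\qquad r=\frac{E_2-E_1}{E_2+E_1},\qquad
z=1-\frac{E}{E_0}.
\]
One has $\sqrt{1-z}=1-\sum_{j\ge1}\gamma_jz^j$ with $\gamma_j>0$ and $\sum\gamma_j=1$.
Let $p(E)$ be the Taylor polynomial of $\sqrt E$ at $E_0$ of degree $2n-1$.
Then
\begin{equation}\label{taylor}
\fl
|p(E)-\sqrt E|\le k_0\rho_n|z|^{2n}\quad(|z|\le1),\qquad
\rho_n=\sum_{j\ge2n}\gamma_j\to0\quad(n\to\infty).
\end{equation}
The derivative of $\sqrt E$ of order $2n$ is negative, so $p(E)\ge\sqrt E$ for
$E\ge0$, with equality only at $E_0$. The polynomial
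$\sigma(k)=2p(k^2)+2k$ is therefore non-negative on the real line. It can be
written there as $|D(k)|^2$, where $D$ is a polynomial with an $n$-fold zero
at $-k_0$ and $n-1$ further zeros, all in the lower half-plane.

Separate odd and even powers by writing $D(k)=kX(E)-\rmi Y(E)$. Then
$\deg X=n-1\ge\deg Y$, and $\sigma(k)-\sigma(-k)=4k$ gives the polynomial identity
\begin{equation}\label{wronski}
\im(\overline XY)=1\qquad\mbox{for real }E.
\end{equation}
The function $\rmi X/D$ has no pole in the closed first quadrant and vanishes
at infinity. On the boundary its imaginary part is
$(1+|X|^2\re k)/|D|^2>0$, and so it is positive inside as well. Hence $X$ has
no zero with $\im E\ge0$. It follows that $Y/X$ is bounded and analytic in the
upper half-plane, and by (\ref{wronski}) it maps this half-plane into
itself.

In \ref{layers} it is shown that for such a pair there are real step
potentials of arbitrarily small total width which carry the data
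$(u,u')=(1,\rmi)$ at their right end into $(X,Y)$ at their left end, with
arbitrarily small error on the band.

\subsection{The detector and its delay}

Let $d>0$. Place such a potential at $x=0$. Let it be followed by a layer of
width $\ell$ and height $-(\lambda+\rmi)/\ell$, and then by a barrier of height
$\lambda^2$ which ends at $x=d$. (Thin layers which produce an absorbing
boundary condition are studied in \cite{tumulka2,kaimal}.) At the front of
the barrier the outgoing solution has $u'/u=-\lambda+O(1/\lambda)$. For $\ell\to0$ the
layer adds $\lambda+\rmi$ to this ratio, while $u$ becomes constant across it.

We normalize this constant to 1. Then $W^{1/2}u$ approaches a unit vector
$e$ which does not depend on $k$, and $\Phi_k=2ku/[ku(0)-\rmi u'(0)]$. Thus one
can achieve
\begin{equation}\label{aD}
a(k)=\frac{2\sqrt k}{D(k)}\,e
\end{equation}
up to an arbitrarily small error, uniformly on the band. By continuity this
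remains true if a sufficiently small negative imaginary part is added to
each step. One then has a spin detector.

Now let $n$ be the least integer with $r^{2n}\le\eps$. By (\ref{taylor}), the
amplitude (\ref{aD}) satisfies on the band
\[
1-\|a\|^2=\frac{p-k}{p+k}\le\frac{k_0\rho_n}{2k_1}\,r^{2n}\le\frac\eps2
\]
if $\eps$ is small. The error in (\ref{aD}) is taken to be at most $\eps/4$,
so that the miss probability is at most $\eps$.

It remains to estimate the phase $\theta=-\arg D$. Let $k_1\le k\le k_2$, and let
$q$ be complex with $|q-k|\le E_1/3k$. Then $|q^2-k^2|\le7E_1/9$, so that
$|1-q^2/E_0|\le1$, and $\re q\ge2k_1/3$. By (\ref{taylor}),
$|\sigma(q)-4q|\le2k_0\rho_n$, and hence $\sigma(q)\ne0$ for large $n$. Only the $n-1$
non-real zeros of $D$ contribute to the variation of $\theta$, and each is at
least $E_1/3k$ away from $k$. Therefore
\[
\left|\frac{\rmd\theta}{\rmd E}\right|\le\frac{3(n-1)}{2E_1}
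\le\frac{3L}{4E_1\ln(1/r)},\qquad
\frac{\rmd^2\theta}{\rmd E^2}=O(L).
\]
Since $\|af-\rme^{\rmi\theta}fe\|_2\to0$, (\ref{L1}) and the second form of
(\ref{phase}) give the following.

\begin{result}\label{spin}
For every band $[E_1,E_2]$, every $d>0$ and all sufficiently small $\eps$
there is a spin detector in $[0,d]$ which misses each packet with energies
in the band with probability at most $\eps$. For each such packet
\begin{equation}\label{upper}
\lim_{\eps\to0}P_1\bigl(s\ln(1/\eps)\bigr)=1\qquad
\mbox{if}\quad s>\frac{3\hbar}{4E_1\ln(1/r)} .
\end{equation}
\end{result}

\section{The delay of an arbitrary detector}\label{bound}

\subsection{Basic ideas}

The packet contains only positive energies, but the delay is controlled by
the negative ones. A detector which reflects little must absorb evanescent
waves weakly. Its amplitude $a$ is then small for $E<0$ and of order one for
$E>0$, and a causal response of this kind is slow. We begin with the second
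step.

For an arbitrary absorbing detector let
\begin{equation}\label{outer}
F(E)=\exp\left[\frac1{\rmi\pi}\int_{-\infty}^0\rmd E'
\left(\frac1{E'-E}-\frac{E'}{1+E'^2}\right)\ln\|a(E')\|\right].
\end{equation}
This is the outer function with modulus $\|a\|$ on the negative axis and
modulus 1 on the positive axis. Here `outer' means that $\ln|F|$ is the
Poisson integral of its boundary values. For $E>0$ one has $F=\rme^{\rmi\theta}$
with
\begin{equation}\label{tau}
\tau(E)\equiv\theta'(E)=-\frac1\pi\int_{-\infty}^0\rmd E'\,
\frac{\ln\|a(E')\|}{(E-E')^2}.
\end{equation}
From (\ref{boundary}) and the Poisson bound for $\ln\|a\|$ it follows that
$\|a/F\|\le1$ in the upper half-plane. By the Paley--Wiener theorem,
multiplication by $a/F$ is a causal contraction: the output before a time
$t$ depends only on the input before $t$, and its norm is no larger. Applied
to the input $Ff$ this gives
\begin{equation}\label{dominate}
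P_1(t)\le\int_{-\infty}^t\rmd t'\,\Pi[\rme^{\rmi\theta}f](t')\qquad\mbox{for all }t .
\end{equation}

\subsection{A sum rule}

Let $g(k)$ be analytic in the upper half of the $k$ plane, positive on the
imaginary axis, and bounded by a constant times $|k+\rmi|^{-2}$. Put
$g_\alpha(\kappa)=-\rmi\rme^{\rmi\alpha}g(\kappa\rme^{\rmi\alpha})$. For $\alpha<\pi/2$ the function $R$
is bounded in the sector $0<\arg k\le\alpha$, and Cauchy's theorem gives
\begin{equation}\label{cauchy}
\int_0^\infty\rmd\kappa\,R(\kappa\rme^{\rmi\alpha})g_\alpha(\kappa)
=-\rmi\int_0^\infty\rmd q\,R(q)g(q).
\end{equation}
By Cauchy's estimate for $g'$ one has
$|g_\alpha(\kappa)-g(\rmi\kappa)|\le C(1+\kappa)^{-2}\cos\alpha$ for $\alpha\ge\pi/4$. In view of
(\ref{apriori}), the product of this difference with $R$ has an integrable
majorant, and it tends to zero almost everywhere as $\alpha\to\pi/2$. In this
limit $g_\alpha$ may therefore be replaced by $g(\rmi\kappa)$. We take imaginary parts
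in (\ref{cauchy}) and apply Fatou's lemma, which is permitted because
$\im R\ge-1$. With (\ref{boundary}) this yields
\begin{equation}\label{sum}
\int_0^\infty\rmd\kappa\,\|a(\rmi\kappa)\|^2g(\rmi\kappa)\le2\int_0^\infty\rmd q\,|R(q)g(q)| .
\end{equation}

Now fix $k>0$ and introduce two probability densities on the half-line,
\[
\mu(\kappa)=\frac{2k^2\kappa}{(k^2+\kappa^2)^2},\qquad\nu(q)=\frac k{(k+q)^2}.
\]
Equation (\ref{tau}) says that
$2\pi E\tau=-\int\rmd\kappa\,\mu\ln\|a(\rmi\kappa)\|^2$. Elementary integration gives
\begin{equation}\label{sweep}
\int_0^\infty\rmd\kappa\,\mu(\kappa)\,\frac{2\kappa}{\pi(\kappa^2+q^2)}=\nu(q),
\end{equation}
as well as $\int\mu\ln\mu=\ln(2/k)-2$ and $\int\nu\ln\nu=\ln(1/k)-2$.

For $0<\eta<1$ put $R_\eta=\max(|R|,\eta)$. Let $g$ be the outer function of the
upper $k$ half-plane with $|g(\pm q)|=\nu(q)/R_\eta(q)$. It has the required
decay, and by symmetry it can be taken positive on the imaginary axis.
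Poisson's formula and (\ref{sweep}) show that
$\int\mu\ln g(\rmi\kappa)=\int\nu\ln(\nu/R_\eta)$. The right-hand side of (\ref{sum})
is at most 2, and so Jensen's inequality gives
\[
\int_0^\infty\rmd\kappa\,\mu\,\ln\frac{\|a(\rmi\kappa)\|^2g(\rmi\kappa)}{\mu}\le\ln2 .
\]
Inserting the above integrals one finds
$\int\mu\ln\|a\|^2\le\ln4+\int\nu\ln R_\eta$. Monotone convergence for $\eta\to0$ now
leads to a bound which involves no asymptotics.

\begin{result}\label{rule}
No absorbing detector registers earlier, in the sense of (\ref{dominate}),
than Kijowski's distribution for the packet $\rme^{\rmi\theta}f$. At every energy
the delay $\tau$ of this packet satisfies
\begin{equation}\label{main}
\tau(E)\ge\frac{\hbar}{4\pi E}\int_0^\infty\frac{k\,\rmd q}{(k+q)^2}\,
\ln\frac1{16\,|R(q)|^2}.
\end{equation}
\end{result}

\subsection{An example}

Only analyticity, (\ref{passive}) and (\ref{w}) have been used. They also
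hold for the absorbing boundary condition $\phi'(0)=\rmi k_0\phi(0)$, which is the
case $n=1$ of (\ref{aD}). Here
\[
R=\frac{k-k_0}{k+k_0},\qquad a=\frac{2\sqrt{kk_0}}{k+k_0},\qquad
|a(\rmi\kappa)|^2=\frac{4\kappa k_0}{\kappa^2+k_0^2}.
\]
At $k=k_0$ one finds $\int\mu\ln|a|^2=\ln4-1$ and $\int\nu\ln|R|=-1$. Both sides of
(\ref{main}) are then equal to $\hbar(1-\ln4)/2\pi E_0$. Thus the number 16 cannot
be lowered for amplitudes obeying (\ref{passive}).

\subsection{The limit of high efficiency}

Fix a packet, let $S=\{q>0:\tpsi(q)\ne0\}$, and define $c$ by (\ref{c}). This
function is positive, smooth and strictly decreasing. Consider any family
of absorbing detectors with miss probabilities at most $\eps\to0$.

Let $0<\delta<1$. By (\ref{miss}), the part of $S$ where $|R|^2>\eps^{1-\delta}$ has
weight at most $\eps^\delta$ with respect to $|\tpsi|^2\rmd q$. By absolute
continuity its weight with respect to $(1+q)^{-2}\rmd q$ also tends to zero.
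Since $|R|\le1$ on the whole positive axis and $\delta$ is arbitrary,
(\ref{main}) gives
\[
\tau\ge\bigl(c-o(1)\bigr)L,
\]
uniformly on compact sets of positive energies. Further,
$|\ln y|\le-\ln y+2y^2$, so that (\ref{tau}) and (\ref{H2}) imply
$|\tau'|\le(2/E)(\tau+C)$ on such sets, with $C$ independent of the detector.
Hence (\ref{hyp}) holds on $I=\{E:c>s\}$, and (\ref{dominate}) and
(\ref{phase}) apply.

\begin{result}\label{lower}
For every incoming packet, every family of absorbing detectors which miss
it with probability at most $\eps$, and every real $s$,
\begin{equation}\label{limit}
\limsup_{\eps\to0}P_1\bigl(s\ln(1/\eps)\bigr)\le
\int_{c(k)\le s}\rmd k\,|\tpsi(k)|^2 .
\end{equation}
\end{result}

By Fatou's lemma one also has
$\liminf L^{-1}\int_0^\infty\rmd t\,t\,w_1(t)\ge\int\rmd k\,c\,|\tpsi|^2$. If all positive
momenta are present in the packet, the right-hand side is
$(\hbar/4\pi)\langle1/E\rangle$.

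\section{Optimal detectors and relation to Kijowski's distribution}
\label{optimal}

\subsection{The earliest distribution}

Call a pair $(R_*,a_*)$ of bounded analytic functions on the quadrant
\emph{admissible} if $|R_*|\le1/2$, if $a_*$ has values in $\mathbb{C}$ or
$\mathbb{C}^2$, and if equality holds almost everywhere in both parts of
(\ref{boundary}). In \ref{levels} it is shown that every admissible pair
can be realized in the following sense. Given $f$, $d>0$ and $\eps>0$, there
are an absorbing detector, with all couplings and absorption in $[0,d]$, and
an energy-independent isometry $\iota$ such that
\begin{equation}\label{realize}
\|(a-\iota a_*)f\|_2\le\eps/4 .
\end{equation}

We choose
\begin{equation}
R_*(k)=\frac\rmi2\,\rme^{-L\Omega(k)/2},\qquad
\Omega(k)=\frac{2k}{\rmi\pi}\int_S\frac{\rmd q}{q^2-k^2}.
\end{equation}
The real part of $\Omega$ is the Poisson integral of the characteristic
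function of $S\cup(-S)$, and $\Omega(\rmi\kappa)$ is real. Thus $|R_*|\le1/2$, with
$|R_*|^2=\eps/4$ on $S$ and $|R_*|^2=1/4$ at the other positive momenta. On the
imaginary axis $2\,\im R_*=\rme^{-L\Omega/2}$. Let $a_*$ be the outer function of $E$
whose modulus gives equality in (\ref{boundary}), with the phase convention
of (\ref{outer}). The pair is admissible and $\|a_*f\|_2^2=1-\eps/4$. A detector
satisfying (\ref{realize}) therefore misses the particle with probability
less than $\eps$.

For $E>0$ we write $a_*=u_\eps\rme^{\rmi L\vartheta}$, where the two factors come from
the modulus on the positive and on the negative axis, respectively. By
(\ref{tau}) and (\ref{sweep}),
\[
\vartheta'(E)=\frac1{4\pi E}\int_0^\infty\rmd\kappa\,\mu(\kappa)\Omega(\rmi\kappa)
=\frac1{4\pi E}\int_S\rmd q\,\nu(q)=c .
\]
The function $\ln u_\eps$ is a combination of two fixed functions with
coefficients $\ln(1-\eps/4)$ and $\ln(3/4)$. Hence $u_\eps$ converges boundedly,
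almost everywhere, to a function $u_0$ with $|u_0|=1$ on $S$. By (\ref{L1}),
$w_1-\Pi[\rme^{\rmi L\vartheta}u_0f]$ tends to zero in $L^1$. The second form of
(\ref{phase}), with $I=\{E:c<s\}$, shows that these detectors attain the bound
(\ref{limit}).

\begin{result}\label{sharp}
For every incoming packet and every real $s$,
\begin{equation}\label{exact}
\lim_{\eps\to0}\ \sup P_1\bigl(s\ln(1/\eps)\bigr)
=\int_{c(k)\le s}\rmd k\,|\tpsi(k)|^2,
\end{equation}
where the supremum is over all absorbing detectors which miss the packet
with probability at most $\eps$. A single family of arbitrarily thin
detectors attains the limit for all $s$.
\end{result}

\subsection{Kijowski's distribution}

The delay just found depends on the energy and so distorts the
distribution. This can be corrected by holding back the faster components.
Suppose that $k_1=\mathrm{ess\,inf}\,S>0$, and let $s>c(k_1)$. Given $\eta>0$, choose
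a smooth $\chi$ with compact support in $\{E>0:c<s\}$ such that $|\chi|\le1$ and
$\|(\chi u_0-1)f\|_2<\eta$. Write
\[
b_0(E)\equiv\chi(E)\rme^{\rmi L(sE-\vartheta(E))}
=\int_{-\infty}^\infty\rmd t\,\check b_0(t)\rme^{\rmi Et}.
\]
For $t\le0$ the phase in the Fourier integral for $\check b_0$ has derivative
$L(s-c)+|t|$, and its higher derivatives are $O(L)$. Two integrations by
parts give $\check b_0(t)=O((L+|t|)^{-2})$. The contribution $b_+$ of $t>0$ is
therefore a bounded analytic function in the upper half-plane with
$|b_+-b_0|\le C/L$ on the real axis.

Put $b=b_+/(1+2C/L)$, so that $\sup|b|<1$, and let $\tilde b$ be the outer
function with $|\tilde b|^2=1-|b|^2$. Replacing $a_*$ by the vector
$(a_*b,a_*\tilde b)$ leaves its norm on the real axis unchanged. The new pair
is thus admissible and has the same miss probability. Moreover
\[
\fl
\|a_*bf-\rme^{\rmi sLE}f\|_2\le\eta+o(1),\qquad
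\|a_*\tilde bf\|_2^2\le1-\|a_*bf\|_2^2\le2\eta+o(1).
\]
Let $\eta$ go to zero sufficiently slowly with $\eps$, and use (\ref{realize}).
One obtains detectors and unit vectors $e$ with
$\|(a-\rme^{\rmi sLE}e)f\|_2\to0$. The bounded function $\|a-\rme^{\rmi sLE}e\|$ then tends
to zero locally in measure on $S$, so that the same convergence holds for
every other packet with momenta in $S$. Now (\ref{L1}) gives the first part
of the following statement.

\begin{result}\label{kij}
Let $k_1=\mathrm{ess\,inf}\,S>0$. If $s>c(k_1)$, there are absorbing detectors
which miss the given packet with probability at most $\eps$ and for which
\begin{equation}\label{K}
\lim_{\eps\to0}\int\rmd t\,
\bigl|w_1\bigl(t+s\ln(1/\eps)\bigr)-\Pi_{\rm K}(t)\bigr|=0 .
\end{equation}
The same detectors satisfy (\ref{K}) for every packet with momenta in $S$.
If $s<c(k_1)$, no such detectors exist.
\end{result}

For the last part take $s<s'<c(k_1)$. Equation (\ref{K}) would imply
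$P_1(s'L)\to1$, whereas the right-hand side of (\ref{limit}) at $s'$ is less
than one. For a band $S=[k_1,k_2]$ the threshold for the shift is
\begin{equation}\label{latency}
c(k_1)\ln\frac1\eps=\frac{\hbar}{8\pi E_1}\,\frac{k_2-k_1}{k_2+k_1}\,\ln\frac1\eps .
\end{equation}

\section{Discussion and extensions}\label{discussion}

The persistence of the back-reaction found in \cite{hns} is not a feature
of the limit considered there. Suppose that, for some packet, the
distributions of any sequence of absorbing detectors converged in $L^1$ to a
normalized distribution. The miss probabilities would tend to zero. Result
\ref{lower}, with $s>0$ arbitrarily small, would then give $P_1(t)\to0$ for
each fixed $t$, a contradiction. Hence no arrangement of spins, and no
limit of such arrangements, yields a normalized distribution without a
diverging shift. This remains true if the packet is known in advance.

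Thin absorbers \cite{mbm,pms} do not avoid the delay, since the thickness
does not occur in (\ref{main}). This bears on the suggestion in
\cite{frolov}. Increasingly singular potentials can bring the efficiency on
a band as close to one as desired, but registration then becomes
arbitrarily late. On the other hand, by Result \ref{kij} the delay need not
cause any broadening beyond that of Kijowski's distribution. It can be made
constant and then subtracted from the clock reading.

Some limitations should be noted. For the spin model itself, Results
\ref{spin} and \ref{lower} determine the order $\ln(1/\eps)$ but not the
constant. The detectors which attain (\ref{exact}) and (\ref{K}) use
internal levels, and we do not know whether a scalar potential can replace
them. All limits are taken for a fixed packet, and times refer to the front
face $x=0$ of the detector. The conditional Hamiltonian has been taken as
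the definition of the model, so that the Markov assumption of \cite{hns} is
retained. Since our constructions use high and narrow potentials, they
require a correspondingly fast bath. The optimum under a bound on the
couplings or on the number of levels remains open.

\section*{Summary}

We have derived a bound on the delay of an arbitrary absorbing detector in
terms of its reflection amplitude. For a miss probability $\eps$ the least
delay in the spin-boson model is of order $\ln(1/\eps)$ on any energy band,
compared with $\eps^{-1/2}$ for an imaginary step. With internal levels the
earliest limiting distribution has been determined exactly for every
incoming packet. Kijowski's distribution can be measured with efficiency
tending to one, after a constant delay whose threshold is (\ref{latency}).

\appendix

\section{Synthesis by thin layers}\label{layers}

Let $X,Y$ be polynomials which satisfy (\ref{wronski}) and for which $Y/X$
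maps the upper half-plane into itself. Put
\[
\Lambda(\beta)=\mat{1}{0}{\beta}{1}.
\]
We first show that $(X,Y)^{\rm T}=M(E)(1,\rmi)^{\rm T}$, where $M$ is a product of
constant matrices in $SL_2(\mathbb{R})$ and of matrices $\Lambda(\xi E)$ with $\xi>0$.

Let $j$ be the larger of the two degrees. For $j=0$ the columns of $M$ are
the real and imaginary parts of $(X,Y)^{\rm T}$. For $j\ge1$, (\ref{wronski})
shows that the coefficient of $E^j$ in $(X,Y)$ is a complex multiple of a
real vector. A real rotation, which preserves both hypotheses, thus makes
$\deg X<\deg Y=j$. By the Herglotz representation, $Y/X=\xi E+m_1$, where $\xi>0$
and $m_1$ is bounded at infinity and has non-negative imaginary part. The
pair $(X,Y-\xi EX)$ still satisfies (\ref{wronski}), so it satisfies both
hypotheses, and it has degree $j-1$. The claim follows by induction.

A layer of width $\ell$ and height $V$ carries $(u,u')$ from its right to its
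left end by
\[
\mat{\cos K\ell}{-K^{-1}\sin K\ell}{K\sin K\ell}{\cos K\ell},\qquad K^2=E-V .
\]
Call a matrix function \emph{thin} if it is a limit, uniformly on the band,
of transfer matrices of real step potentials whose total width tends to
zero. Products of thin functions are thin, so it suffices to treat the
factors of $M$. For constant factors this is a familiar approximation of
point interactions, cf.\ \cite{cheon}.

The choice $V=-\beta/\ell$ with $\ell\to0$ gives $\Lambda(\beta)$ for every real $\beta$. Next
take two layers with heights $-K_0^2$, $-\lambda^2K_0^2$ and widths $\pi/2K_0$,
$\pi/2\lambda K_0$. Their diagonal elements are $O(K_0^{-2})$, and for $K_0\to\infty$
their product tends to $-\mathrm{diag}(\lambda,1/\lambda)$. Conjugating a free layer
by this matrix gives
\[
\mat{\cos k\ell}{-\lambda^2k^{-1}\sin k\ell}{\lambda^{-2}k\sin k\ell}{\cos k\ell}.
\]
Now let $\ell\to0$. For $\lambda^2=\ell/\xi$ the limit is $\Lambda(\xi E)$, and for $\lambda^2=1/\ell$
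it is the middle factor in
\[
\Lambda(1)\mat{1}{-1}{0}{1}\Lambda(1)=\mat{0}{-1}{1}{0}.
\]
Every element of $SL_2(\mathbb{R})$ is a product of copies of this rotation
and of matrices $\Lambda(\beta)$. Hence $M$ is thin.

\section{Realization with several levels}\label{levels}

Here we prove (\ref{realize}). A scalar $a_*$ is given a vanishing second
component. For an admissible pair put
\[
m_*=\rmi k\,\frac{1-R_*}{1+R_*},\qquad h_*=\frac{\sqrt k\,a_*}{1+R_*}.
\]
Equality in (\ref{boundary}) means that $\im m_*=\|h_*\|^2$ on the whole real
$E$ axis. Moreover
\begin{equation}\label{ah}
a_*=\frac{2\sqrt k\,h_*}{k-\rmi m_*}.
\end{equation}
Since $\|h_*\|=O(|E|^{1/4})$, the function $h_*/(E+\rmi)$ is in the Hardy space
$H^2$ of the half-plane. Since $|m_*|\le3|E|^{1/2}$, the function $m_*$,
transferred to the disc, is in $H^1$. It is thus given by the Schwarz
integral of its imaginary part, up to a real constant.

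We first pass to rational functions. The functions $1/[(E+\rmi)(z-E)]$ with
$\im z<0$ span a dense subspace of $H^2$. Indeed, a function orthogonal to all
of them takes the same value at every $\overline z$ as at $\rmi$, and so it
vanishes. Hence there are finite sums $h_n=\sum_j\mathbf{c}_j/(z_j-E)$, with
distinct $z_j$ in the lower half-plane and $\mathbf{c}_j\in\mathbb{C}^2$, which
converge to $h_*$ in $L^2$ with respect to $\rmd E/(1+E^2)$. Define
\[
m_n(E)=\beta_n+\frac1\pi\int_{-\infty}^\infty\rmd E'\,\frac{\|h_n(E')\|^2}{E'-E},
\]
with real $\beta_n$ such that $\re m_n=\re m_*$ at $E=\rmi$. The imaginary parts
converge in $L^1$ for the same measure. By Kolmogorov's weak-type inequality
for conjugate functions \cite{garnett}, $m_n\to m_*$ in measure. The
amplitudes $a_n$ formed from $h_n,m_n$ as in (\ref{ah}) have norm at most 1
for $k>0$, and so $\|(a_n-a_*)f\|_2\to0$.

Next we represent $h_n$ and $m_n$ by a matrix, using the triangular model of
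Liv\v{s}ic \cite{livsic}. Put $y_j=|\im z_j|^{1/2}$. Let $B_0$ be upper
triangular, with diagonal elements $z_j$ and elements $-2\rmi y_jy_l$ for $j<l$.
Then $B_0-B_0^\dagger=-2\rmi yy^\dagger$. No eigenvector of $B_0$ is orthogonal to $y$,
since its eigenvalue would then be real. Each component of $h_n$ is
therefore of the form $y^\dagger(B_0-E)^{-1}v_0$ for a suitable vector $v_0$. With
$B=B_0\oplus B_0$ and $\Gamma=y^\dagger\oplus y^\dagger$ one obtains a vector $v$ such that
\begin{equation}
h_n=\Gamma(B-E)^{-1}v,\qquad m_n=\beta_n+v^\dagger(B-E)^{-1}v .
\end{equation}
The second identity holds because both sides are bounded and analytic in
the upper half-plane, tend to $\beta_n$ at infinity, and have imaginary part
$\|h_n\|^2$ on the real axis.

Finally we construct the potential. Let $N$ be the size of $B$. Give the
levels $e_1,\dots,e_N$ the energy $\lambda^2$ for all $x$, and give $e_0$ a barrier
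of height $\lambda^2$ on $[0,d]$. On $[0,\ell]$ add $Z/\ell$, where
\[
Z=\mat{-\lambda-\beta_n}{-\lambda^{-1/2}v^\dagger}{-\lambda^{-1/2}v}{-2\lambda+B/\lambda}.
\]
Then (\ref{class}) holds, with $W=\Gamma^\dagger\Gamma/(\lambda\ell)$ on the upper levels
in the layer. Fix $k>0$ and take $\lambda$ large. For $\ell\to0$ the matching
condition becomes $\Phi'(0+)-\Phi'(0-)=Z\Phi(0)$. The upper components have the
form $\varphi\exp(-\sqrt{\lambda^2-E}\,|x|)$, and their matching condition gives
\[
\varphi=\lambda^{1/2}\bigl(B-E+O(\lambda^{-2})\bigr)^{-1}v\,\phi(0).
\]
For the component $e_0$ one has $\phi'(0+)=(-\lambda+O(1/\lambda))\phi(0)$. Consequently,
as $\lambda\to\infty$,
\[
\frac{\phi'(0-)}{\phi(0)}\to m_n,\qquad
\phi(0)\to\frac{2k}{k-\rmi m_n},\qquad
\frac{\lambda^{-1/2}\Gamma\varphi}{\phi(0)}\to h_n .
\]
The limiting equations are non-singular, because $B-E$ is invertible and
$\im m_n\ge0$. This justifies both limits. It also shows, by continuity in
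$k$, that the solution is the boundary value of $\Phi_k$.

Since $\Gamma$ has rank two, $(\Gamma^\dagger\Gamma)^{1/2}=\iota_0\Gamma$ with an isometry
$\iota_0$. Let $\iota$ be $\iota_0$ times the normalized characteristic function of
$[0,\ell]$. We have shown that $\|a-\iota a_n\|\to0$ for each $k>0$ if first $\ell\to0$
and then $\lambda\to\infty$. Both amplitudes have norm at most 1, so dominated
convergence gives $\|(a-\iota a_n)f\|_2\to0$. Choosing $n$, $\lambda$ and $\ell$ in this
order proves (\ref{realize}).

\end{document}
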